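\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tpw}{\operatorname{\mathsf{tpw}}}
\newcommand{\dtw}{\operatorname{\mathsf{dtw}}}
\newcommand{\tw}{\operatorname{\mathsf{tw}}}

\renewcommand{\baselinestretch}{1.1}
\begin{document}

\title{Sharp Bounds on Tree-Partition-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C70}
\keywords{graph, tree-partition, tree-partition-width, tree-width}

\begin{abstract}
How large can the tree-partition-width of a graph with tree-width $k$ and maximum degree $\Delta$ be? For $k\geq3$ and large $\Delta$, the answer is known to lie between $(\frac18-\epsilon)k\Delta$ [Wood, 2009] and $(k+1)(8\Delta-3)$ [Distel, Kaul, Kaul and Wood, 2026]. We close this gap. For each fixed $k\geq2$ the answer is $(c_k-o(1))\Delta$ as $\Delta\to\infty$, where $c_2=4$ and $c_k=(\sqrt{k}+\sqrt{k-1})^2$ for $k\geq3$. The upper bound $c_k\Delta<(4k-2)\Delta$ holds for every $\Delta\geq1$. In particular, the optimal constant in the $\mathcal{O}(k\Delta)$ bound on tree-partition-width is $4$.
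\end{abstract}

\maketitle

\section{Introduction}

Partition the vertices of a graph\footnote{Graphs are finite and simple. We write $\Delta(G)$ for the maximum degree of $G$, and $[n]$ for $\{1,\dots,n\}$.} $G$ into non-empty sets, called \emph{bags}, and declare two bags adjacent if an edge of $G$ joins them. The partition is a \emph{tree-partition} if the resulting graph on the bags is a forest. Its \emph{width} is the size of a largest bag, and the \emph{tree-partition-width} $\tpw(G)$ is the least width that can be achieved. The notion goes back to Seese~\cite{Seese} and Halin~\cite{Halin}. It is used in graph drawing, clustered and nonrepetitive colouring, and size-Ramsey theory; see \cite{DKKW} for references.

We study how $\tpw(G)$ depends on the maximum degree and the tree-width\footnote{A \emph{tree decomposition} of $G$ assigns a set $W_x\subseteq V(G)$ to each node $x$ of a tree, so that both ends of each edge lie in some $W_x$, and the nodes whose sets contain any given vertex form a non-empty subtree. Its width is $\max_x|W_x|-1$, and $\tw(G)$ is the minimum width. We use three standard facts \cite{Diestel}: tree-width does not increase under taking minors; pasting two graphs of tree-width at most $k$ along a clique gives a graph of tree-width at most $k$; and $\tw(G)\leq k$ if and only if $G$ is a spanning subgraph of a chordal graph containing no $K_{k+2}$.} $\tw(G)$. Forests have tree-partition-width $1$, so let $G$ have tree-width $k\geq2$ and maximum degree $\Delta$. A referee of the paper of Ding and Oporowski~\cite{DO95} showed that $\tpw(G)=\mathcal{O}(k\Delta)$, with leading constant $24$. Wood~\cite{Wood09} reduced the bound to $\frac52(k+1)(\frac72\Delta-1)$. The strongest bound to date is that of Distel, Kaul, Kaul and Wood~\cite{DKKW}:
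$$\tpw(G)\leq(k+1)(8\Delta-3).$$
(Their result also controls the degree and order of the underlying tree, which we do not consider.) In the other direction, for large $\Delta$, Wood~\cite{Wood09} gave examples with tree-partition-width at least $(\frac18-\epsilon)k\Delta$ when $k\geq3$, and at least $\frac23(\Delta-1)$ when $k=2$ and $\Delta$ is odd.

We improve the upper and lower bounds until they meet. Define
$$c_2:=4\qquad\text{and}\qquad c_k:=\big(\sqrt{k}+\sqrt{k-1}\big)^2\quad\text{for }k\geq3.$$

\begin{theorem}\label{thm:Upper}
For all integers $k\geq2$ and $\Delta\geq1$, every graph $G$ with $\tw(G)\leq k$ and $\Delta(G)\leq\Delta$ satisfies
$$\tpw(G)\leq c_k\Delta<(4k-2)\Delta.$$
\end{theorem}

The coefficient $c_k$ cannot be lowered for any value of $k$.

\begin{theorem}\label{thm:Lower}
Let $k\geq2$ be an integer and let $0<c<c_k$. For every sufficiently large integer $\Delta$, some graph $G$ with $\tw(G)\leq k$ and $\Delta(G)\leq\Delta$ satisfies
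$$\tpw(G)>c\Delta.$$
\end{theorem}

Since $c_k/k\to4$, the least constant $C$ such that $\tpw(G)\leq C\tw(G)\,\Delta(G)$ for every graph with an edge is $C=4$. The same is true with $\tw(G)+1$ in place of $\tw(G)$. The examples in \cite{Wood09} are chordal, and a chordal graph with $\Delta\geq2$ has tree-partition-width at most $k(\Delta-1)$; see \cite{Wood06,Wood09}. So Theorem~\ref{thm:Lower} requires examples of a different kind.

Theorems~\ref{thm:Upper} and~\ref{thm:Lower} are proved in Sections~\ref{sec:Upper} and~\ref{sec:Lower} respectively. Each proof has one lemma that needs a separate argument when $k=2$; these two arguments are given in Section~\ref{sec:Two}. Throughout, $k\geq2$ is fixed, and
$$\beta:=\begin{cases}1&\text{if }k=2,\\ k&\text{if }k\geq3,\end{cases}
\qquad\text{so that}\qquad c_k=\big(\sqrt{k-1}+\sqrt{\beta}\big)^2.$$
For $S\subseteq V(G)$, let $G^S$ be the graph obtained from $G$ by adding a new vertex, the \emph{apex}, whose neighbourhood is $S$.

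\section{Upper Bound}\label{sec:Upper}

As in \cite{DO95,Wood09,DKKW}, we construct a tree-partition recursively, with a prescribed set $S$ inside one bag. The closest argument is that of \cite{DKKW}, where $S$ is enlarged to a set $B$ that has few neighbours in each component of $G-B$. We choose $B$ by the standard method of cutting a tree decomposition greedily from the leaves (see \cite{DW} for example). There are two savings. First, the greedy procedure counts boundary edges, including those created by its own earlier cuts. Second, we bound the tree-width of $G^S$ rather than that of $G$, which makes every cut one vertex cheaper.

For $A\subseteq V(G)$, let $\partial(A)$ be the number of edges of $G$ with exactly one end in $A$. Define
$$\alpha:=1+\sqrt{\beta/(k-1)}\qquad\text{and}\qquad\sigma:=k-1+\sqrt{\beta(k-1)}.$$
Then $\alpha\sigma=c_k$ and $\sigma\geq k$.

\begin{lemma}\label{lem:Separator}
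Let $G$ be a graph with $\Delta(G)\leq\Delta$, where $\Delta\geq1$, and let $S\subseteq V(G)$ satisfy $\tw(G^S)\leq k$. Then there is a set $B$ with $S\subseteq B\subseteq V(G)$ such that $|B|\leq\alpha|S|$, $\tw(G^B)\leq k$, and $\partial(V(C))\leq\sigma\Delta$ for every component $C$ of $G-B$.
\end{lemma}

\begin{proof}[Proof for $k\geq3$]
Let $r$ be the apex of $G^S$. Take a tree decomposition $(W_x)$ of $G^S$ of width at most $k$. By contracting edges of the tree, we may assume that adjacent nodes have distinct sets, which thus share at most $k$ vertices. Call a node $x$ \emph{red} if $r\in W_x$, and root the tree at a red node. Then every ancestor of a red node is red.

For each node $x$, let $D_x$ be the set of vertices of $G$ that appear only at $x$ or at descendants of $x$. Let $X_x:=W_x-\{r\}$ and $Y_x:=X_x-D_x$. Every edge of $G$ leaving $D_x$ ends in $Y_x$. If $x$ is the root then $D_x=V(G)$ and $Y_x=\emptyset$. If $x$ has parent $z$ then $Y_x=(W_x\cap W_z)-\{r\}$. Hence $|Y_x|\leq k$ for every $x$, and
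\begin{equation}\label{eq:Red}
|X_x|\leq k\quad\text{and}\quad|Y_x|\leq k-1\qquad\text{if $x$ is red.}
\end{equation}
Let $R$ be the union of the sets $X_x$ over all red nodes $x$. Then $S\subseteq R$, and $D_x\cap R=\emptyset$ whenever $x$ is not red.

We maintain disjoint sets $B,U\subseteq V(G)$ such that:
\begin{itemize}
\item[(a)] $S\subseteq B\subseteq R$;
\item[(b)] $U$ is a union of components of $G-B$, and every other component $C$ of $G-B$ satisfies $\partial(V(C))\leq\sigma\Delta$;
\item[(c)] if a node $z$ is not red, then $D_z\subseteq U$ or $D_z\cap U=\emptyset$.
\end{itemize}
These hold initially with $B:=S$ and $U:=V(G)-S$. We stop once $\partial(U)\leq\sigma\Delta$.

Suppose that $\partial(U)>\sigma\Delta$. Let $x$ be a deepest node with $\partial(U\cap D_x)>\sigma\Delta$; the root is a candidate. Let $A:=U\cap D_x$. If $x$ were not red, then $A=D_x$ by (c), giving $\partial(A)\leq|Y_x|\Delta\leq\sigma\Delta$. So $x$ is red. Replace $B$ and $U$ by
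$$B':=B\cup(U\cap X_x)\qquad\text{and}\qquad U':=U-(D_x\cup X_x).$$

Property (a) is preserved since $x$ is red. The set $U-B'$ is the disjoint union of $U'$ and the sets $U\cap D_y$, where $y$ ranges over the children of $x$. No edge joins two of these sets, because every edge leaving $D_y$ ends in $Y_y\subseteq X_x$. So each of them is a union of components of $G-B'$. Since $\partial(U\cap D_y)\leq\sigma\Delta$ by the choice of $x$, property (b) is preserved. If $z$ is not red, then $D_z\cap X_x=\emptyset$ and $z$ is not an ancestor of $x$, so $D_z$ is either contained in $D_x$ or disjoint from $D_x$. Thus (c) is preserved.

Now $U$ is the disjoint union of $A$, $U'$ and $U\cap Y_x$, and no edge joins $A$ to $U'$. So no edge is counted by both $\partial(A)$ and $\partial(U')$, and an edge counted by one of them either leaves $U$ or has an end in $Y_x$. By \eqref{eq:Red},
$$\partial(U')\leq\partial(U)+(k-1)\Delta-\partial(A)<\partial(U)-\sqrt{k(k-1)}\,\Delta.$$
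Initially $\partial(U)\leq\Delta|S|$. Hence the process stops after at most $|S|/\sqrt{k(k-1)}$ steps. By \eqref{eq:Red}, each step adds at most $k$ vertices to $B$, so finally $|B|\leq\alpha|S|$. By (b) and the stopping rule, every component $C$ of $G-B$ has $\partial(V(C))\leq\sigma\Delta$. By (a), $(W_x)$ is also a tree decomposition of $G^B$.
\end{proof}

Theorem~\ref{thm:Upper} follows by applying the next lemma to each component of $G$, with $S$ a single vertex.

\begin{lemma}\label{lem:Upper}
Let $G$ be a connected graph with $\Delta(G)\leq\Delta$. Let $S\subseteq V(G)$ satisfy $1\leq|S|\leq\sigma\Delta$ and $\tw(G^S)\leq k$. Then $G$ has a tree-partition of width at most $c_k\Delta$ in which some bag contains $S$.
\end{lemma}

\begin{proof}
Use induction on the number of vertices. Let $B$ be given by Lemma~\ref{lem:Separator}, so $|B|\leq\alpha\sigma\Delta=c_k\Delta$. If $B=V(G)$ then one bag suffices.

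Otherwise, for each component $C$ of $G-B$, let $S_C$ be the set of vertices of $C$ with a neighbour in $B$. Then $1\leq|S_C|\leq\sigma\Delta$. Contracting the edges at the apex of $G^B$ and deleting the other components of $G-B$ gives $C^{S_C}$. Thus $\tw(C^{S_C})\leq k$. By induction, $C$ has a tree-partition of width at most $c_k\Delta$ in which some bag contains $S_C$. Take the bags of all these tree-partitions, together with $B$. Since $B$ is adjacent to exactly one bag from each component $C$, this is a tree-partition of $G$.
\end{proof}

Theorem~\ref{thm:Upper} also improves the bound on \emph{domino tree-width} $\dtw(G)$, the least width of a tree decomposition in which no vertex appears at more than two nodes. Distel et al.~\cite{DKKW} showed that $\dtw(G)\leq\tpw(G)(\Delta(G)+1)-1$, and deduced the bound $(k+1)(8\Delta-3)(\Delta+1)-1$. For $G$ as in Theorem~\ref{thm:Upper} we obtain
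$$\dtw(G)\leq c_k\Delta(\Delta+1)-1.$$

\section{General Lower Bound}\label{sec:Lower}

The plan is to build graphs with a set $S$ of terminals such that, in a tree-partition of width at most $c\Delta$, a bag containing $S$ must be larger than $S$ by some factor. By attaching many copies of one such graph to a suitable frame, we obtain another with a larger factor. When $c<c_k$ the factor can be made arbitrarily large. Attaching many small graphs to the cliques of a thickened path is an idea from \cite{Wood09}, where the attached graphs are single vertices and there is no iteration.

We first record the property of tree-partitions that forces vertices into a common bag.

\begin{lemma}\label{lem:OneBag}
Let $B$ be a bag in a tree-partition of $G$, and let $H$ be a connected subgraph of $G-B$. Then the vertices of $H$ with a neighbour in $B$ all lie in one bag.
\end{lemma}

\begin{proof}
The bags that meet $H$ induce a connected subgraph of the forest, avoiding $B$. If two of them were adjacent to $B$, the forest would contain a cycle.
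\end{proof}

A \emph{slot} in a graph $F$ is a pair $(v,Q)$, where $Q$ is a clique of at most $k$ vertices and $v\in Q$. We say that $v$ \emph{owns} the slot. A \emph{frame} $(F,S,w)$ consists of:
\begin{itemize}
\item a connected graph $F$ with $\Delta(F)\leq3k$,
\item a non-empty set $S\subseteq V(F)$ with $\tw(F^S)\leq k$, and
\item a real weight $w(v,Q)\geq0$ for each slot, such that the slots owned by any one vertex have total weight at most $1$.
\end{itemize}
Weights that are not specified are $0$. For $Z\subseteq V(F)$, the \emph{load} of a component $C$ of $F-Z$ is the total weight of the slots $(v,Q)$ such that $v\in Z$ and $Q$ meets $C$.

The next lemma supplies frames in which it is expensive to keep all loads small.

\begin{lemma}\label{lem:Frame}
Let $n\geq1$ be an integer, and let $0<\mu\leq2$ or $\mu=3$. There is a frame $(F,S,w)$ with $|S|\leq n+4k$ such that, whenever $S\subseteq Z\subseteq V(F)$ and $|Z|<(1+1/\mu)n$, some component of $F-Z$ has load at least $k-1+\beta\mu$.
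\end{lemma}

\begin{proof}[Proof for $k\geq3$]
Let $\ell:=k-1\geq2$. Let $\theta_0:=0$, and define $a_i,b_i\in\{0,1\}$ and $\theta_i$ for $i\geq1$ as follows. If $k$ does not divide $i$, then $a_i=b_i=0$. If $k$ divides $i$, then $a_i=1$ exactly when $\theta_{i-1}<\mu$, and $b_i=1$ exactly when $\theta_{i-1}+a_i\geq\mu$. In both cases let
$$\theta_i:=\theta_{i-1}+a_i-\mu b_i.$$
By induction, $0\leq\theta_i<\max\{1,\mu\}$. If $\mu=3$ then $\theta_i$ is an integer. So in all cases $0\leq\theta_i\leq2\leq\ell$. At a multiple $i$ of $k$ with $a_i=0$ we have $\theta_i=\theta_{i-1}-\mu$, so $a_i=1$ infinitely often. Let $L$ be minimum with $\sum_{i\in[L]}a_i=n+2$. Then
\begin{equation}\label{eq:Sum}
\mu\sum_{i\in[L]}b_i=n+2-\theta_L\geq n.
\end{equation}

\textbf{The graph.} Take vertices $x_{1-\ell},\dots,x_L$, and join two of them if their indices differ by at most $\ell$. For $i\in[L]$, let $Q_i$ be the $k$-clique $\{x_{i-\ell},\dots,x_i\}$. For each $i\in[L]$ with $a_i=1$, add a vertex $y_i$ adjacent to every vertex of $Q_i-\{x_{i-1}\}$, and let $Q'_i:=(Q_i-\{x_{i-1}\})\cup\{y_i\}$. Call the resulting graph $F$. Let $S$ consist of all the vertices $y_i$, together with $x_{1-\ell},\dots,x_0$ and $x_{L-\ell+1},\dots,x_L$. Then $|S|=n+2k$.

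The cliques $Q_i$ with $a_i=1$ are pairwise disjoint, so $\Delta(F)\leq2\ell+1$. The graph $F$ is built from an $\ell$-clique by repeatedly adding a vertex adjacent to an $\ell$-clique. Thus $F$ is connected, $\tw(F)\leq\ell$, and $\tw(F^S)\leq k$.

\textbf{The weights.} Let $g_i:=i-\theta_i$, so that $g_i-g_{i-1}=1-a_i+\mu b_i\geq0$. For $i\in[L]$ and $x_j\in Q_i$, let $w(x_j,Q_i)$ be the length of the intersection of the real intervals $[j-1,j]$ and $[g_{i-1},g_i]$. If $a_i=1$, let $w(y_i,Q'_i):=1$. We say that these slots have \emph{index} $i$. The intervals $[g_{i-1},g_i]$ have disjoint interiors, so every vertex owns weight at most $1$, and $(F,S,w)$ is a frame. Since $[g_{i-1},g_i]\subseteq[i-\ell-1,i]$, the slots of index $i$ have total weight
\begin{equation}\label{eq:Index}
(g_i-g_{i-1})+a_i=1+\mu b_i.
\end{equation}

\textbf{A long component.} Let $Z\supseteq S$ with $|Z|<(1+1/\mu)n$. Consider a component $C$ of $F-Z$, regarded as a set of vertices. It contains no $y_i$. Let $x_p$ and $x_q$ be its first and last vertices, so $1\leq p\leq q\leq L-\ell$. Let $I_C:=\{p,\dots,q+\ell\}\subseteq[L]$. Consecutive vertices of $C$ have indices differing by at most $\ell$, so $Q_i$ meets $C$ if and only if $i\in I_C$. A clique meets at most one component. Hence the sets $I_C$ are pairwise disjoint, and $Q_i\subseteq Z\cup C$ for $i\in I_C$. In particular $x_{q+1},\dots,x_{q+\ell}\in Z$. Also $x_i\in Z$ for every $i\in[L]$ that lies in no set $I_C$.

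Suppose that $\sum_{i\in I_C}b_i\leq\ell$ for every component $C$. By the previous paragraph, $Z$ then contains at least $\sum_{i\in[L]}b_i$ of the vertices $x_1,\dots,x_L$. It also contains the $n+2$ vertices $y_i$. By \eqref{eq:Sum}, $|Z|>(1+1/\mu)n$, a contradiction. So we may fix a component $C$, with $p$ and $q$ as above, such that $\sum_{i\in I_C}b_i\geq k$. Then $I_C$ contains at least $k$ multiples of $k$. Thus $q+\ell-p\geq k\ell$, and so $q-p\geq\ell$.

\textbf{Its load.} By \eqref{eq:Index}, the slots with index in $I_C$ have total weight at least
$$(q-p+1)+\ell+k\mu.$$
It remains to show that those not contributing to the load of $C$ have total weight at most $q-p+1$.

Let $i\in I_C$. If a slot $(x_j,Q_i)$ does not contribute, then $x_j\notin Z$, so $x_j\in C$. Such slots have total weight at most $|C|$. If a slot $(y_i,Q'_i)$ does not contribute, then $Q'_i$ misses $C$, so $Q_i\cap C=\{x_{i-1}\}$. In this case we claim that $Q_i$ meets
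$$M:=\{x_p,\dots,x_q\}-C.$$
Indeed, $p<i\leq q+1$. If $i\leq q$ then $x_i\in M$. If $i=q+1$ then $x_{i-\ell}\in M$, because $q-p\geq\ell\geq2$. The cliques $Q_i$ with $a_i=1$ are pairwise disjoint, so at most $|M|$ slots of this second kind fail to contribute, each of weight $1$. Since $|C|+|M|=q-p+1$, the load of $C$ is at least $\ell+k\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
\textbf{Constants.} Fix $\rho$ with $1<\rho<c_k/c$. Let $e_0:=1$, $e_1:=\frac43$, $e_2:=\frac32$, and $e_i:=\rho e_{i-1}$ for $i\geq3$. Choose $m\geq2$ with $e_m>4c$. For $i\in[m]$, define $\mu_i$ and $s_i$ by
$$e_i=1+1/\mu_i\qquad\text{and}\qquad s_i=k-1+\beta\mu_i.$$
Thus $\mu_1=3$, $\mu_2=2$, and $0<\mu_i<2$ for $i\geq3$.

We claim that $s_ie_{i-1}>c$ for all $i\in[m]$. If $k=2$ then $s_1e_0=s_2e_1=4=c_2$. If $k\geq3$ then $s_1e_0=4k-1$ and $s_2e_1=4k-\frac43$, and both exceed $c_k$. For $i\geq3$, the AM--GM inequality gives
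$$\rho\,s_ie_{i-1}=s_ie_i=k-1+\beta+\beta\mu_i+\frac{k-1}{\mu_i}\geq c_k>\rho c.$$
This proves the claim. Now choose an integer $n$ so large that $\gamma:=n/(n+7k)$ satisfies
\begin{equation}\label{eq:Gamma}
\gamma e_m>4c\qquad\text{and}\qquad\gamma s_ie_{i-1}>c\quad\text{for all }i\in[m].
\end{equation}
For $i\in[m]$, let $(F_i,S_i,w_i)$ be the frame given by Lemma~\ref{lem:Frame} for $n$ and $\mu_i$, and let $N_i$ be its number of slots. Nothing chosen so far depends on $\Delta$. Let $\Delta$ be sufficiently large, and put
$$D:=\frac{\Delta-4k}{n+7k}.$$

\textbf{Gadgets.} A \emph{gadget} is a connected graph $J$ with a set $T$ of \emph{terminals}, such that $1\leq|T|\leq n+4k$, $\tw(J^T)\leq k$, $\Delta(J)\leq\Delta$, and every terminal has degree at most $\Delta-k$.

To \emph{fill} a frame $(F,S,w)$ with a gadget $(J,T)$, add $\lfloor w(v,Q)D\rfloor$ new disjoint copies of $J$ to $F$ for each slot $(v,Q)$. In each of these copies, join every terminal to $v$, and join one terminal $u$ to every vertex of $Q$.

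The resulting graph $H$ is connected. A vertex $v$ of $F$ gains at most $(n+4k)D$ neighbours from the slots it owns, and at most $D$ from the slots owned by each of its neighbours in $F$. So its degree in $H$ is at most $3k+(n+7k)D=\Delta-k$. A terminal of a copy of $J$ gains at most $k$ neighbours. Hence $\Delta(H)\leq\Delta$. Moreover, $H^S$ is obtained from $F^S$ by doing the following for each copy: paste the complete graph on $Q\cup\{u\}$ along $Q$, and then paste $J^T$, with $v$ as its apex, along the edge $uv$. Since $|Q|\leq k$, we have $\tw(H^S)\leq k$. In particular, if $|S|\leq n+4k$ then $(H,S)$ is a gadget.

Say that a gadget \emph{forces} $p$ if, in each of its tree-partitions of width at most $c\Delta$, any bag containing all the terminals has at least $p$ vertices. Suppose that $H$ is obtained by filling $F$ with a gadget that forces $p$. Let $B$ be a bag in a tree-partition of width at most $c\Delta$ of a graph containing $H$. Let $C$ be a connected subgraph of $F-B$. Suppose that $t$ copies of the gadget avoid $B$ and are attached at slots $(v,Q)$ such that $v\in B$ and $Q$ meets $C$. Then
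\begin{equation}\label{eq:Force}
tp\leq c\Delta.
\end{equation}
To see this, note that these copies together with $C$ induce a connected subgraph avoiding $B$, and all their terminals have a neighbour in $B$. By Lemma~\ref{lem:OneBag}, these terminals lie in a single bag $B'$. Restricting the tree-partition to one copy gives a tree-partition of that copy. So $B'$ contains at least $p$ vertices from each of the $t$ copies, which proves \eqref{eq:Force}.

\textbf{Iteration.} Let $J_0$ be an $n$-vertex path in which every vertex is a terminal. For $i\in[m]$, let $J_i$ be the gadget, with terminal set $S_i$, obtained by filling $(F_i,S_i,w_i)$ with $J_{i-1}$. We prove by induction that $J_i$ forces $ne_i$. This is trivial for $i=0$.

Let $i\geq1$, and suppose that a tree-partition of $J_i$ of width at most $c\Delta$ has a bag $B\supseteq S_i$ with $|B|<ne_i$. By Lemma~\ref{lem:Frame} with $Z:=B\cap V(F_i)$, some component $C$ of $F_i-Z$ has load at least $s_i$. The slots contributing to this load carry at least $s_iD-N_i$ copies of $J_{i-1}$, and fewer than $ne_i$ of these copies meet $B$. By \eqref{eq:Force},
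$$(s_iD-N_i-ne_i)\,ne_{i-1}\leq c\Delta.$$
The left-hand side is $\gamma s_ie_{i-1}\Delta$ minus a quantity independent of $\Delta$. For large $\Delta$ this contradicts \eqref{eq:Gamma}. Hence $J_i$ forces $ne_i$.

\textbf{The final graph.} We finish with a variant of the known argument that fans have unbounded tree-partition-width; see \cite{BE,DO96}. Let $h:=\lceil4c(n+7k)\rceil$. Let $P$ be a path divided into $h^2$ consecutive \emph{segments}, each with $\lfloor c\Delta\rfloor+1$ vertices. Let $S$ consist of one vertex from each segment. For each edge $uv$ of $P$, give weight $\frac12$ to both $(u,\{u,v\})$ and $(v,\{u,v\})$. This defines a frame, since $\tw(P^S)\leq2$. Fill it with $J_m$ to obtain $H$, and let $G:=H^S$. Then $\tw(G)\leq k$, and $\Delta(G)\leq\Delta$ provided that $\Delta\geq h^2$.

Suppose that $G$ has a tree-partition of width at most $c\Delta$. We claim that some bag $B$ meets at least $h$ segments. If the bag containing the apex does not, then it misses $h$ consecutive segments. By Lemma~\ref{lem:OneBag}, the $h$ vertices of $S$ in those segments lie in one bag, as claimed.

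No segment fits inside $B$. So there are $h$ distinct edges $uv$ of $P$ with $v\in B$ and $u\notin B$. For one of these edges, at most $c\Delta/h$ of the copies of $J_m$ at the slot $(v,\{u,v\})$ meet $B$. Applying \eqref{eq:Force} with $C$ the single vertex $u$ gives
$$\Big(\Big\lfloor\frac D2\Big\rfloor-\frac{c\Delta}{h}\Big)ne_m\leq c\Delta.$$
By the choice of $h$, the left-hand side is at least $\frac14\gamma e_m\Delta$ minus a quantity independent of $\Delta$. For large $\Delta$ this contradicts \eqref{eq:Gamma}. Therefore $\tpw(G)>c\Delta$.
\end{proof}

\section{Bounds for Tree-width $2$}\label{sec:Two}

It remains to prove Lemmas~\ref{lem:Separator} and~\ref{lem:Frame} for $k=2$. Here $\beta=1$ and $\alpha=\sigma=2$. The first proof uses the well-known device of closing a set under lowest common ancestors.

\begin{proof}[Proof of Lemma~\ref{lem:Separator} for $k=2$]
Let $H$ be a chordal graph with no $K_4$ that has $G^S$ as a spanning subgraph. Let $r$ be the apex, and let $R$ be the subgraph of $H$ induced by the neighbours of $r$ in $H$. Then $S\subseteq V(R)$, and $R$ is a forest since it is chordal and has no triangle. Call the components of $H-r-V(R)$ \emph{outer}. The neighbours of an outer component form a clique in $R$, so there are at most two of them. (Two non-adjacent neighbours, a shortest path between them through the component, and $r$ would form an induced cycle of length at least $4$.)

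Root each tree of $R$. Let $B$ consist of $S$ and every vertex with at least two children in the union of the paths from $S$ to the roots. Every childless vertex of this union is in $S$, so $|B|\leq2|S|$. Also $G^B\subseteq H$, so $\tw(G^B)\leq2$. The set $B$ is closed under lowest common ancestors. Consider a component $K$ of $R-B$. If two vertices of $B$ had their parents in $K$, then their lowest common ancestor would lie in $K$, which is impossible. Counting the parent of the top vertex of $K$ as well, $K$ has at most two neighbours in $B$.

Let $C$ be a component of $G-B$. It suffices to show that $C$ has at most two neighbours in $B$, since then $\partial(V(C))\leq2\Delta$. This is clear if $C$ lies in an outer component. Otherwise $C$ contains a vertex $v$ of some component $K$ of $R-B$. Each neighbour $b\in B$ of $C$ is joined to $v$ by a path in $G$ meeting $B$ only at $b$. Replace each passage of this path through an outer component by an edge of $R$. The result is a path in $R$, showing that $b$ is a neighbour of $K$. So there are at most two choices for $b$.
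\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Frame} for $k=2$]
Let $L:=\lceil n/\mu\rceil$. For $0\leq i\leq L$, let $A_i:=\lceil i\mu/2\rceil$ and $\theta_i:=A_i-i\mu/2$, so $0\leq\theta_i<1$. Start with a path $x_0,\dots,x_L$. For each $i\in[L]$, add $A_i-A_{i-1}$ new leaves adjacent to $x_{i-1}$, and the same number adjacent to $x_i$. Call this tree $F$, and let $S$ consist of $x_0$, $x_L$ and the added leaves. Then $\tw(F^S)\leq2$. Since $\mu\leq3$, we have $A_i-A_{i-1}\leq2$, so $\Delta(F)\leq6$. Also,
$$|S|=2A_L+2\leq L\mu+4\leq n+7\qquad\text{and}\qquad|V(F)|>2A_L+L\geq(1+1/\mu)n.$$
For $i\in[L]$, let
$$w(x_{i-1},\{x_{i-1},x_i\}):=\theta_{i-1}\qquad\text{and}\qquad w(x_i,\{x_{i-1},x_i\}):=1-\theta_i.$$
For each added leaf $y$ with neighbour $x$, let $w(y,\{x,y\}):=1$. Every vertex owns weight at most $1$, so $(F,S,w)$ is a frame.

Let $Z\supseteq S$ with $|Z|<(1+1/\mu)n$. Then $F-Z$ has a component, which is a subpath $x_{p+1},\dots,x_{q-1}$ with $x_p,x_q\in Z$ and $q-p\geq2$. For each $i$ with $p<i\leq q$, this component contains $x_{i-1}$ or $x_i$, and so it is adjacent to at least $A_i-A_{i-1}$ of the leaves added for $i$. Hence its load is at least
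\[\theta_p+(1-\theta_q)+(A_q-A_p)=1+\tfrac12(q-p)\mu\geq1+\mu.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} H.~L. Bodlaender and J.~Engelfriet. Domino treewidth. \emph{J. Algorithms}, 24:94--123, 1997.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{DO95} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory}, 20:481--499, 1995.

\bibitem{DO96} G.~Ding and B.~Oporowski. On tree-partitions of graphs. \emph{Discrete Math.}, 149:45--58, 1996.

\bibitem{DKKW} M.~Distel, N.~Kaul, R.~Kaul, and D.~R. Wood. Tree-partitions and small-spread tree-decompositions. arXiv:2604.05690, 2026.

\bibitem{DW} Z.~Dvo\v{r}\'ak and D.~R. Wood. Product structure of graph classes with strongly sublinear separators. arXiv:2208.10074, 2022.

\bibitem{Halin} R.~Halin. Tree-partitions of infinite graphs. \emph{Discrete Math.}, 97:203--217, 1991.

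\bibitem{Seese} D.~Seese. Tree-partite graphs and the complexity of algorithms. In \emph{Fundamentals of Computation Theory}, Lecture Notes in Comput. Sci. 199, pages 412--421. Springer, 1985.

\bibitem{Wood06} D.~R. Wood. Vertex partitions of chordal graphs. \emph{J. Graph Theory}, 53:167--172, 2006.

\bibitem{Wood09} D.~R. Wood. On tree-partition-width. \emph{European J. Combin.}, 30:1245--1253, 2009. arXiv:math/0602507.

\end{thebibliography}

\end{document}
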